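# Spectral Methods for Passive Imaging: Optimal Rates for Two or More Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown source drives $M$ convolutive channels, and $L$ noisy samples of each output are recorded. Each impulse response has length $K$ and lies in a known generic subspace of dimension $D$. We show that at signal-to-noise ratio $\eta$ the minimax error in estimating the responses is of order $\min\{1,r_*\}$, where

$$r_*^2=\frac{D}{\eta L}\Big(1+\frac1{\eta M}\Big).$$

There are no logarithmic factors. The result holds for every $M\ge2$, every $\eta>0$ and $D\le(1-\delta)\min\{K,L/2\}$, provided $K\gtrsim\log M$. The subspace-constrained cross-convolution method of Lee, Krahmer and Romberg attains this rate whenever $\eta$ exceeds a constant or $r_*$ is below an inverse power of a logarithm. It can fail when neither condition holds.

**Keywords.** passive imaging, blind deconvolution, minimax rates, random Sylvester matrices

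## 1. Introduction

This paper determines the best possible accuracy in a standard model of passive imaging. We see the outputs of $M$ channels excited by one source, and we want their impulse responses. The source is neither observed nor controlled.

Lee, Krahmer and Romberg [1] stabilized the classical cross-convolution estimator by restricting each response to a known $D$-dimensional subspace. They analyzed the resulting method, SCCC, for Gaussian subspaces and channels of comparable energy, assuming

$$M\gtrsim\log^\alpha(MKL),\qquad K\gtrsim D\log^\alpha(MKL),\qquad L\ge3K,\qquad\eta\ge1, \tag{1.1}$$

where $\alpha$ is an unspecified constant. Up to a factor $\log^\alpha(MKL)$, their error bounds for a random source and for a deterministic source are, respectively,

$$\frac{\sqrt K/M+\sqrt D}{\sqrt{\eta L}}+\frac{\sqrt D}{\eta\sqrt{ML}}\qquad\text{and}\qquad\frac{K/M+\sqrt{KD}}{\sqrt{\eta L}}. \tag{1.2}$$

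They left the optimal scaling open.

We prove that SCCC has error $O(r_*)$ for both kinds of source (Theorem 3.1). This removes the term $\sqrt K/M$ and the logarithms from the first bound in (1.2), and improves the second by a factor of at least $\sqrt K$. Two channels suffice, their energies may be very uneven, and $D$ may be any fixed fraction of $K$ below one. No estimator does better (Theorem 3.2(b)).

One would most like SCCC to be optimal for all parameter values. This is false (Proposition 4.2). The rate $r_*$ is nevertheless always attainable, by a different and computationally expensive estimator (Theorem 3.2(a)).

The analysis in [1] shows that a matrix is close to its expectation, which requires $M$ large and $D/K$ small. We only bound that matrix from below. Such a bound can be summed over pairs of channels, so it suffices to treat $M=2$. There the key fact is that a random Sylvester matrix has few small singular values, which we deduce from the expected logarithm of a resultant.

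### Related work

Spectral methods for blind identification of time-limited channels go back to [2, 3], and Cramér–Rao bounds are studied in [4]. The closest earlier result is [1], and I know of no later improvement for its model. Lee, Tian and Romberg [5] treat a bilinear channel model. Ling and Strohmer [6] treat responses of full length $K=L$, with polylogarithmically many channels and $L/D$ polylogarithmically large. Li, Lee and Bresler study identifiability [7] and spectral methods [8] when all channels share one subspace. Minimax rates for single-channel deconvolution with both factors in subspaces appear in [9].

Several ideas below are borrowed:

- Combining small-ball estimates with nets follows [10].
- The expected number of zeros of a Gaussian polynomial is classical [11].
- Concentration of spectral statistics follows [12].
- Estimation by pairwise tests is due to Le Cam and Birgé [13].
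- The form of $r_*$ is familiar from spiked covariance models [14].

## 2. Spectral Methods for Blind Deconvolution

### 2.1. Problem formulation

Let $M\ge2$ and $1\le D\le K\le L$. We observe

$$y_m=h_m\circledast x+w_m\in\mathbb C^L,\qquad h_m=\Phi_mu_m\in\mathbb C^K,\qquad m=1,\dots,M.$$

Here $\circledast$ is circular convolution after zero-padding, and $*$ will denote linear convolution. The $K\times D$ matrices $\Phi_m$ are known. Stacking the channels gives $h=\Phi u$ with $\Phi$ block diagonal. Error is measured by $\sin\angle(\hat h,h)$, which is a metric on complex lines. With noise variance $\sigma^2$, the signal-to-noise ratio of [1] is

$$\eta=\frac{K\|x\|^2\|u\|^2}{ML\sigma^2}.$$

### 2.2. Subspace-constrained cross-convolution (SCCC) method

For $p\in\mathbb C^L$, let $T_p$ be the $L\times K$ matrix $g\mapsto p\circledast g$. For $p=(p_1,\dots,p_M)$ and $g=(g_1,\dots,g_M)$, put

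$$Y_pg=(T_{p_m}g_n-T_{p_n}g_m)_{m<n}.$$

SCCC returns $\hat h=\Phi\hat u$, where $\hat u$ is a unit eigenvector for the smallest eigenvalue of

$$A=\Phi^*\big(Y_y^*Y_y-(M-1)L\sigma^2I\big)\Phi .$$

Let $X$ be the $L\times(2K-1)$ matrix whose columns are the first $2K-1$ cyclic shifts of $x$. With $s_m=h_m\circledast x$,

$$Y_sg=\big(X(h_m*g_n-h_n*g_m)\big)_{m<n},\qquad\text{so}\qquad Y_sh=0.$$

## 3. Main Results

### 3.1. Non-asymptotic Analysis

Write $N(B,\tau)$ for the number of singular values of $B$ that are at least $\tau$. Fix $\varepsilon\in(0,1)$. The vectors $x$ and $u$ are deterministic, or independent of $(\Phi,w)$.

- **(A1) Generic subspaces.** The entries of the $\Phi_m$ are independent $\mathcal{CN}(0,1)$.
- **(A2) Random noise.** The $ML$ noise samples are independent of each other and of $\Phi$. They have mean zero, variance $\sigma^2$ and subgaussian norm at most $\kappa\sigma$.
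- **(A3) Enough modes.** $N(X,\varepsilon\|x\|)\ge2D+\varepsilon K$.
- **(A4) No dominant channel.** $\max_m\|u_m\|^2\le(1-\varepsilon)\|u\|^2$.

The first two are the model of [1], with independence of the noise samples made explicit. The last two are quantitative forms of necessary conditions (Section 4). Note that (A3) implies $D\le(1-\varepsilon/2)K$.

Constants $c,C>0$ depend only on $\varepsilon$, $\kappa$ and explicitly fixed parameters, and may change from line to line. Put $\varrho=\|T_x\|^2/\|x\|^2\ge1$.

**Theorem 3.1 (SCCC).** *Assume (A1)–(A4), let $t\ge1$, and suppose that*

$$\eta\ge C\qquad\text{or}\qquad r_*^2\,\varrho\,\big(t+\log(ML)\big)^3\le c. \tag{3.1}$$

*Then, with probability at least $1-Ce^{-t}-CM^2e^{-cK}$, the SCCC estimate satisfies*

$$\sin\angle(\hat h,h)\le Ct^2r_*.$$

**Theorem 3.2 (Minimax Rate).**

*(a) There is an estimator, depending only on $y$, $\Phi$ and $r_*$, with the following property. Under (A1)–(A4), for every $\eta>0$ and $t\ge1$, its error is at most $C\sqrt t\,r_*$ with probability at least $1-Ce^{-t}-CM^2e^{-cK}$.*

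*(b) Assume (A1), $D\le(1-\varepsilon/2)K$ and $K\ge C\log M$. Let the source and the noise be white circular Gaussian, and define $\eta$ with $\mathbb E\|x\|^2$ in place of $\|x\|^2$. For every estimator there is a unit vector $u$ with $\max_m\|u_m\|\le\frac54M^{-1/2}$ for which the error is at least $c\min\{1,r_*\}$ with probability at least $1/2$.*

The next lemma, proved in Appendix B, verifies (A3). Here $\tilde x$ is the unitary discrete Fourier transform of $x$.

**Lemma 3.3 (Sources).**

*(a) If $\|X\|^2\le\varrho_0\|x\|^2$ and $D\le K/(8\varrho_0)$, then (A3) holds with $\varepsilon=1/(4\varrho_0)$.*

*(b) Let $D\le(1-\delta)\min\{K,L/2\}$ and $K\ge4/\delta$. If $|\tilde x_\ell|\ge\tau\|x\|/\sqrt L$ for all but $\delta L/6$ indices $\ell$, then (A3) holds with $\varepsilon=\min\{\tau/2,\delta/4\}$.*

*(c) Let $x$ have independent centered entries of variance $\sigma_x^2$ and subgaussian norm at most $\kappa\sigma_x$. With probability at least $1-e^{-t}-Ce^{-c\sqrt L}$, the Fourier condition in (b) holds with $\tau=\tau(\delta,\kappa)>0$, and $\varrho\le C(t+\log L)$.*

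Theorem 3.2 and Lemma 3.3 give the minimax rate stated in the abstract. In the range of Lemma 3.3(b), accuracy $\theta$ is therefore achievable, for small $\theta$, exactly when

$$L\gtrsim\frac{D}{\eta\theta^2}\Big(1+\frac1{\eta M}\Big).$$

This answers the question about the observation length in [1].

Theorem 3.1 contains both main theorems of [1]. Their deterministic hypothesis implies $\|X\|^2\le C\|x\|^2$, so Lemma 3.3 covers both of their source models. Their flatness assumption gives (A4). With $\alpha\ge4$ and $t=\beta\log K$, the conditions (1.1) imply the second alternative in (3.1).

### 3.2. Proof of Main Results

**Conventions.** We rescale so that the entries of $\Phi_m$ are $\mathcal{CN}(0,1/K)$ and $\|x\|=\|u\|=1$. Then

$$\sigma^2=\frac1{\eta ML},\qquad r_*^2=\sigma^2MD+\sigma^4LMD. \tag{3.2}$$

We may assume that $K$ exceeds any given constant. "With high probability" means with probability at least $1-CM^2e^{-cK}$. The labels (T1)–(T7) refer to Appendix A.

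By (T3), with high probability all singular values of $\Phi$ lie in $[c,C]$. On that event,

$$c\sin\angle(v,v')\le\sin\angle(\Phi v,\Phi v')\le C\sin\angle(v,v')\quad\text{for all }v,v'. \tag{3.3}$$

For $g=\Phi v$, let

$$g(\ell)=\sum_{k=0}^{K-1}g[k]e^{-2\pi ik\ell/L}=:\Phi(\ell)v\in\mathbb C^M.$$

Then $\sum_\ell\|g(\ell)\|^2=L\|g\|^2$. For fixed $v$, the vector $g(\ell)$ has independent $\mathcal{CN}(0,\|v_m\|^2)$ entries. Taking unitary transforms of the outputs gives $\tilde y_\ell=\tilde x_\ell h(\ell)+\tilde w_\ell\in\mathbb C^M$. The Parseval and Binet–Cauchy identities give

$$(Y_pg)^*(Y_qg')=\sum_\ell g(\ell)^*\big[(\tilde p_\ell^*\tilde q_\ell)I-\tilde q_\ell\tilde p_\ell^*\big]g'(\ell). \tag{3.4}$$

We write $\|a\wedge b\|^2=\|a\|^2\|b\|^2-|a^*b|^2$.

The proofs rest on the following proposition and three lemmas, all proved in Section 5.

**Proposition 3.4 (Spectral Gap).** *Assume (A1) and (A4). For $m<n$, let $X_{mn}$ be a deterministic matrix with $2K-1$ columns and $N(X_{mn},\varepsilon/2)\ge2D+\varepsilon K/2$. With high probability, every unit vector $v$ satisfies, with $g=\Phi v$,*

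$$\sum_{m<n}\|X_{mn}(h_m*g_n-h_n*g_m)\|^2\ge c\sin^2\angle(u,v).$$

**Lemma 3.5.** *Under (A1) and (A2), $\|Au\|\le Ct^2r_*$ with probability at least $1-e^{-t}$.*

**Lemma 3.6.** *Under the hypotheses of Theorem 3.1, and with the probability stated there, $z^*Az\ge c$ for all unit vectors $z\perp u$.*

**Lemma 3.7.** *Under (A1), (A3) and (A4), there is a constant $R\ge1$ such that, with high probability, every unit vector $v$ satisfies, with $g=\Phi v$,*

$$\sum_{\ell:\ \|g(\ell)\|\le R}|\tilde x_\ell|^2\|h(\ell)\wedge g(\ell)\|^2\ge c\sin^2\angle(u,v).$$

**Proof of Theorem 3.1.** Let $\gamma$ be the constant in Lemma 3.6. We claim that $\sin\angle(\hat u,u)\le2\|Au\|/\gamma$. This is trivial if $\|Au\|\ge\gamma/2$. Otherwise the smallest eigenvalue obeys $\lambda\le u^*Au\le\gamma/2$. Write $\hat u=\alpha u+\beta z$ with $z\perp u$ a unit vector. The equation $z^*(A-\lambda I)\hat u=0$ gives

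$$|\beta|\,\gamma/2\le|z^*Au|\le\|Au\|,$$

which proves the claim. Now apply Lemma 3.5 and (3.3). ∎

**Proof of Theorem 3.2(a).** We may assume $r_*<1$.

*The estimator.* On unit vectors modulo phase, use the metric $d(v,v')=\min_\phi\|v-e^{i\phi}v'\|$. It lies between $\sin\angle$ and $\sqrt2\sin\angle$. Fix a maximal $r_*$-separated set $\mathcal N$. By volume comparison, a ball of radius $r\ge r_*$ contains at most $(3r/r_*)^{2MD}$ of its points. Changing the resolution $r_*$ by a constant factor affects only the constants below.

Let $\Pi_\ell(v)$ be the projection onto $\mathbb C\,\Phi(\ell)v$. For $v,v'\in\mathcal N$, put

$$\alpha_\ell=\min\big\{1,\max(\|\Phi(\ell)v\|,\|\Phi(\ell)v'\|)\big\},\qquad B_\ell(v,v')=\alpha_\ell\big(\Pi_\ell(v)-\Pi_\ell(v')\big).$$

Say that $v$ *beats* $v'$ if $\sum_\ell\tilde y_\ell^*B_\ell(v,v')\tilde y_\ell\ge0$. Of any two points, at least one beats the other. Let $\hat v\in\mathcal N$ minimize $\max\{d(v,v'):v'\text{ beats }v\}$ over $v$, and output $\Phi\hat v$.

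*Reduction.* Choose $v_0\in\mathcal N$ with $\|u-v_0\|\le r_*$, after adjusting its phase. Put $r_0=C_1\sqrt t\,r_*$ with $C_1$ large. It suffices to show that no point at distance at least $r_0$ from $v_0$ beats $v_0$. Indeed, the objective is then at most $r_0$ at $v_0$, hence also at $\hat v$. One of these two points beats the other, so $d(\hat v,v_0)\le r_0$, and (3.3) finishes the proof.

*One comparison.* Fix $v$ with $r=\|v-v_0\|=d(v,v_0)\ge r_0$. Let $B_\ell=B_\ell(v_0,v)$ and $g=\Phi v$, and define

$$S=\sum_\ell\alpha_\ell\|(I-\Pi_\ell(v))\tilde s_\ell\|^2,\qquad S_0=\sum_\ell\alpha_\ell\|(I-\Pi_\ell(v_0))\tilde s_\ell\|^2 .$$

We have $S_0\le\sum_\ell|\tilde x_\ell|^2\|\Phi(\ell)(u-v_0)\|^2$. The right side does not involve $v$. It is a nonnegative Gaussian quadratic form with mean at most $r_*^2$, so it is at most $Ctr_*^2$ with probability at least $1-e^{-t}$.

If $\|g(\ell)\|\le R$, then $\alpha_\ell/\|g(\ell)\|^2\ge R^{-2}$. Also $\sin\angle(u,v)\ge r/2$. Lemma 3.7 therefore gives $S\ge cr^2$, simultaneously for all such $v$.

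Condition on a $\Phi$ for which these bounds and $\|\Phi\|\le C$ hold. We have $\operatorname{tr}B_\ell=0$, $\|B_\ell\|\le1$ and $\sum_\ell\|B_\ell\tilde s_\ell\|^2\le2(S+S_0)$. Since $\max(\|a\|,\|b\|)\sin\angle(a,b)\le\|a-b\|$, we also have

$$\sum_\ell\|B_\ell\|_F^2\le2\sum_\ell\|\Phi(\ell)(v-v_0)\|^2\le CLr^2.$$

By (T5), with probability at least $1-Ce^{-q}$,

$$\begin{aligned}\sum_\ell\tilde y_\ell^*B_\ell\tilde y_\ell&\ge S-S_0-C\sigma\sqrt{q(S+S_0)}-C\sigma^2\big(r\sqrt{Lq}+q\big)\\&\ge\tfrac12S-\tfrac32S_0-C\sigma^2\big(r\sqrt{Lq}+q\big).\end{aligned}$$

Take $q=c'MDr^2/r_*^2$. By (3.2), the last term is at most $C(\sqrt{c'}+c')r^2$. Choosing $c'$ small and then $C_1$ large makes the sum positive, so $v$ does not beat $v_0$.

*Union bound.* Summing over the shells $2^jr_0\le r<2^{j+1}r_0$, the total failure probability is at most

$$C\sum_{j\ge0}\big(6\cdot2^jC_1\sqrt t\big)^{2MD}\exp\big(-c'MD\,4^jC_1^2t\big)\le Ce^{-t}.\qquad∎$$

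**Proof of Theorem 3.2(b).** Normalize so that $x\sim\mathcal{CN}(0,I/L)$.

*A packing.* Fix $u^0$ with all blocks of norm $M^{-1/2}$, and let $r\le1/10$. Consider the vectors $z$ supported on the first $\lfloor M/2\rfloor$ blocks whose real and imaginary coordinates are at most $r/\sqrt{2MD}$ in modulus. They form a cube of real dimension at least $2MD/3$. By volume comparison, it contains $e^{2MD}$ or more points with mutual distances at least $c_0r$, for an absolute constant $c_0$.

For these points put $u^z=(u^0+z)/\|u^0+z\|$. The blocks of $u^z$ have norm at most $\frac54M^{-1/2}$, and $\|u^z-u^{z'}\|\le5r$. At least half of the energy of $u^0$ lies in the unperturbed blocks, so

$$\|(u^0+z)\wedge(u^0+z')\|\ge\|z-z'\|/\sqrt2 .$$

Hence $\sin\angle(u^z,u^{z'})\ge c_0r/2$ for $z\ne z'$.

*Divergences.* Given $\Phi$, the $\tilde y_\ell$ are independent with law $\mathcal{CN}(0,\sigma^2\Sigma)$, where $\Sigma=I+aa^*$ and $a=\sqrt{\eta M}\,h(\ell)$. Compare two hypotheses $a,a'$ at one frequency. Revealing $\tilde x_\ell$ shows that the Kullback–Leibler divergence is at most $\|a-a'\|^2$. It is also at most the symmetrized divergence which, with $\Delta=\Sigma-\Sigma'$, equals

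$$\operatorname{tr}(\Sigma'^{-1}\Delta\Sigma^{-1}\Delta)\le\|\Delta\|_F^2\le(\|a\|+\|a'\|)^2\|a-a'\|^2.$$

Averaging over $\Phi$ and summing over $\ell$, the divergence between two laws of $(\Phi,y)$ is at most

$$CL\min\{\eta M,\eta^2M^2\}\,r^2\le CMD\,r^2/r_*^2.$$

Take $r=c\min\{1,r_*\}$, so that this is at most $MD/10$. By Fano's inequality, every test misidentifies some $z$ with probability at least

$$1-\frac{MD/10+\log2}{2MD}\ge\frac34.$$

When $K\ge C\log M$, (3.3) holds with probability at least $3/4$. On that event the lines through the vectors $\Phi u^z$ are $cr$-separated, so an estimate with error below $cr/2$ identifies $z$. ∎

## 4. Sharpness of the Assumptions

The dimension count that [1] suggests as a heuristic is indeed necessary, up to one dimension for scaling. The argument is the usual one; compare [7].

**Proposition 4.1.** *Let $M_0\ge1$ be the number of nonzero blocks $u_m$, and let $Q$ be the number of nonzero Fourier coefficients of $x$. If $M_0D\ge(M_0-1)Q+2$, then almost surely some pair $(u',x')$, with $u'$ not proportional to $u$, has the same noiseless outputs.*

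*Proof.* Consider $v$ supported on the active blocks. At each of the $Q$ frequencies, the requirement $\Phi(\ell)v\in\mathbb Ch(\ell)$ amounts to $M_0-1$ linear equations. The solution space therefore has dimension at least two. Choose $u'$ in it, close to $u$ but not proportional to it. At these frequencies $\Phi(\ell)u'=p_\ell h(\ell)$ with $p_\ell\ne0$. Set $\tilde x'_\ell=\tilde x_\ell/p_\ell$ there, and $\tilde x'_\ell=0$ elsewhere. ∎

The case $M_0=1$ shows that some form of (A4) is needed when $D\ge2$. Since $\operatorname{rank}X=\min\{Q,2K-1\}$, the case $M_0=2$ shows that $\operatorname{rank}X\ge2D-1$ is needed. This explains (A3) and the threshold $L/2$.

Proposition 3.4 also fails at $D=K$. Let $g_m$ be $h_m$ delayed by one sample and cut to length $K$. Then $h_m*g_n-h_n*g_m$ is a shift of $h_m[K-1]h_n-h_n[K-1]h_m$. Thus $\mathbb E\|Y_sg\|^2=O(1/K)$, although $g$ is nearly a unit vector orthogonal to $h$.

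Finally, condition (3.1) cannot be dropped.

**Proposition 4.2 (Failure of SCCC).** *Fix $\eta>0$ and $\eta/(1+\eta)<\delta<1$. Let $M=2$, $\|u_1\|=\|u_2\|$, $D=\lfloor\delta K\rfloor$ and $L=jK$. Let $x$ be a unit impulse and let the noise be circular Gaussian. There are $c_0>0$ and $j_0$, depending only on $\eta$ and $\delta$, such that for each fixed integer $j\ge j_0$ and all large $K$, the SCCC error is at least $c_0$ with probability at least $3/4$.*

Here (A1)–(A4) hold and $r_*\asymp j^{-1/2}$, so the ratio of the SCCC error to $r_*$ is unbounded.

*Proof.* Let $T=T_{y_2}^*T_{y_2}$, which is independent of $\Phi_1$. All limits are in probability as $K\to\infty$. We have

$$\frac{\operatorname{tr}T}K=\|y_2\|^2\to\frac{1+\eta}{2\eta},\qquad\|T\|\le L\max_\ell|\tilde y_{2,\ell}|^2=O(\log L).$$

*Step 1: $\lambda_{\min}(T)\to0$.* Let $e_1,\dots,e_K$ be the Fourier basis of $\mathbb C^K$. The covariance of the Gaussian vector $T_{y_2}e_i$ has trace at most $C$. By the decay of the Fejér kernel, the frequencies outside the $2R+1$ nearest to that of $e_i$ contribute at most $Cj/R$ to this trace. Hence the eigenvalues of the covariance beyond the largest $2R+1$ sum to at most $Cj/R$.

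Fix $\tau>0$ and take $R$ large. Treating the two independent groups of eigendirections separately gives $\mathbb P(\|T_{y_2}e_i\|\le\tau)\ge p>0$, with $p$ independent of $i$ and $K$.

Let $\psi$ equal $1$ on $[0,\tau]$, vanish on $[2\tau,\infty)$, and be linear in between. The function $\sum_i\psi(\|T_{y_2}e_i\|)$ has mean at least $pK$ and is $K/\tau$-Lipschitz in $y_2$. The covariance of $y_2$ is at most $(C/K)I$. By Gaussian concentration, this function is positive with probability tending to one. In that case $\lambda_{\min}(T)\le4\tau^2$.

*Step 2: a negative direction.* Let $e$ be a unit eigenvector for $\lambda_{\min}(T)$, and let $g$ be its projection onto the range of $\Phi_1$. By unitary invariance,

$$g=\beta e+\sqrt{\beta(1-\beta)}\,e',$$

where $\beta=\|g\|^2\to\delta$ and, given $T$, the vector $e'$ is uniform on the unit sphere of $e^\perp$. The conditional variance of $e'^*Te'$ is $O(\|T\|^2/K)$, so $e'^*Te'\to(1+\eta)/(2\eta)$. For $v=(v_1,0)$ with $\Phi_1v_1=g$,

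$$v^*Av=g^*Tg-\frac{\|g\|^2}{2\eta}\ \longrightarrow\ \frac\delta{2\eta}\big[(1-\delta)(1+\eta)-1\big]<0.$$

By (T3), $\|v\|\le C$. Thus $\lambda_{\min}(A)\le-c$, with $c$ independent of $j$.

*Step 3: conclusion.* Lemma 3.5 with $t=3$ gives $c|\hat u^*u|\le|\hat u^*Au|\le Cr_*$. For large $j$ this forces $|\hat u^*u|\le1/2$. Apply (3.3). ∎

## 5. Proof of Key Lemmas

### 5.1. Proof of Proposition 3.4

For $a\in\mathbb C^K$, let $\mathcal C_a$ be the $(2K-1)\times K$ matrix $g\mapsto a*g$.

**Lemma 5.1 (Random Sylvester Matrices).** *Let $a,b\in\mathbb C^K$ have independent $\mathcal{CN}(0,1/K)$ entries. For each $\delta>0$ there is $\tau>0$ such that, with probability at least $1-Ce^{-cK}$,*

$$N([\mathcal C_a\ \mathcal C_b],\tau)\ge2K-1-\delta K.$$

*The constants depend only on $\delta$.*

*Proof.* Put $p=K-1$ and regard $a,b$ as polynomials of degree $p$. Their $2p\times2p$ Sylvester matrix $\mathcal S$ is a submatrix of $[\mathcal C_a\ \mathcal C_b]$. If $\zeta_1,\dots,\zeta_p$ are the zeros of $a$, then

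$$|\det\mathcal S|=|a_p|^p\prod_i|b(\zeta_i)|.$$

We first show that

$$\mathbb E\log|\det\mathcal S|\ge-3K. \tag{5.1}$$

Let $V(r)=\sum_{k=0}^pr^{2k}$, and let $\gamma_0=\mathbb E\log|\mathcal{CN}(0,1)|>-0.3$. For fixed $\zeta$,

$$\mathbb E\log|b(\zeta)|=\tfrac12\log\big(V(|\zeta|)/K\big)+\gamma_0 ,$$

and the same holds for $a$. Jensen's formula on the unit circle then gives $\mathbb E\big[\log|a_p|+\sum_i\log_+|\zeta_i|\big]=\gamma_0$.

Now $V(r)=r^{2p}V(1/r)$, and the law of the zero set is invariant under $\zeta\mapsto1/\zeta$. Therefore

$$\mathbb E\log|\det\mathcal S|=2p\gamma_0-\mathbb E\sum_{|\zeta_i|<1}\log\frac{V(1)}{V(|\zeta_i|)} .$$

Let $\nu(r)$ be the expected number of zeros in $|\zeta|<r$. Differentiating Jensen's formula gives

$$\nu(r)=\frac{rV'(r)}{2V(r)}\le\min\Big\{K,\frac{r^2}{1-r^2}\Big\},$$

because $\nu(r)$ is the mean of a truncated geometric distribution. Substituting $\xi=r^2/(1-r^2)$,

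$$\mathbb E\sum_{|\zeta_i|<1}\log\frac{V(1)}{V(|\zeta_i|)}=\int_0^1\frac{2\nu(r)^2}{r}\,dr\le\int_0^\infty\frac{\min\{K,\xi\}^2}{\xi(1+\xi)}\,d\xi\le2K.$$

This proves (5.1).

The singular values $s_i$ of $\mathcal S$ satisfy $\mathbb E\sum_i\log_+s_i\le\frac12\mathbb E\|\mathcal S\|_F^2\le K$. With (5.1), this gives $\mathbb E\sum_i\log_+(1/s_i)\le4K$. Hence

$$\mathbb E\,\#\{i:s_i<2\tau\}\le\frac{4K}{\log(1/(2\tau))}\le\frac{\delta K}4$$

for small $\tau$. By (T7), $N(\mathcal S,\tau)\ge2K-2-\delta K/2$ with probability at least $1-2e^{-cK}$. ∎

The next lemma is the two-channel case of the proposition.

**Lemma 5.2.** *Let $P$ be a fixed orthogonal projection on $\mathbb C^{2K-1}$ of rank at least $2D+\varepsilon K$. Let $a,b\in\mathbb C^K$ and $G_1,G_2\in\mathbb C^{K\times(D-1)}$ have independent $\mathcal{CN}(0,1/K)$ entries. With probability at least $1-Ce^{-cK}$,*

$$\|P(\zeta\,a*b+b*G_1z_1+a*G_2z_2)\|\ge c\,\|(\zeta,z_1,z_2)\|\quad\text{for all }\zeta\in\mathbb C,\ z_1,z_2\in\mathbb C^{D-1}.$$

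*Proof.* Put $\delta=\varepsilon/8$, $k=\lfloor\varepsilon K/4\rfloor$ and $q=D+k$. Each event used below fails with probability at most $Ce^{-cK}$.

*Step 1: counting singular values.* Lemma 5.1 and (T1) give a constant $\tau>0$ with

$$N(P[\mathcal C_a\ \mathcal C_b],4\tau)\ge2D+(\varepsilon-\delta)K.$$

Let $F(a)$ be the statistic $F_\tau$ of (T7) for the matrix $P\mathcal C_a$. By (T1), $F(a)+F(b)\ge2D+(\varepsilon-\delta)K$. The two terms have the same mean, so (T7) gives $|F(a)-F(b)|\le\delta K$. Consequently

$$N(P\mathcal C_a,\tau)\ge D+(\varepsilon/2-\delta)K, \tag{5.2}$$

and likewise for $b$.

*Step 2: removing large frequencies.* For a set $\Omega$ of frequencies of the $(2K-1)$-point transform, let $P_\Omega$ project onto the vectors in the range of $P$ whose transform vanishes on $\Omega$. Then $P-P_\Omega$ is a projection of rank at most $|\Omega|$.

Fix $a$ satisfying (5.2), and fix $\Omega$ with $|\Omega|\le\delta K$. Then $N(P_\Omega\mathcal C_a,\tau)\ge q$. By (T2), applied to $b$, we have $\|P_\Omega(a*b)\|\ge c_0$ except with probability $8^{-K}$, if the constant $c_0$ is small. There are fewer than $4^K$ sets $\Omega$, so this bound holds for all of them at once.

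We may assume $\|a\|^2,\|b\|^2\le2$. Choose $\Omega$ to be the set of frequencies where the unnormalized transform of $a$ or $b$ exceeds $R=\sqrt{8/\delta}$ in modulus. Parseval's identity gives $|\Omega|\le\delta K$. Put

$$B_1=P_\Omega\mathcal C_b,\qquad B_2=P_\Omega\mathcal C_a,\qquad f=P_\Omega(a*b).$$

Then

$$\|B_i\|\le R,\qquad c_0\le\|f\|\le2R,\qquad N(B_i,\tau)\ge q,\qquad N([B_1\ B_2],\tau)\ge2q. \tag{5.3}$$

*Step 3: a net argument.* Condition on $a,b$. It suffices to bound $W=\zeta f+B_1G_1z_1+B_2G_2z_2$ from below. For $D=1$ this follows from (5.3), so let $D\ge2$.

Let $r\le\min\{1,c_0/4\}$ be a small power of $1/2$. Suppose that $\|G_i\|\le C_0$, as in (T3), and that $\|W\|\le r$ at some unit vector $(\zeta,z_1,z_2)$. If $|\zeta|\ge1/2$, then (5.3) gives $\max_i\|z_i\|\ge c_0/(8C_0R)$. Otherwise $\max_i\|z_i\|\ge1/2$. By symmetry we may assume $\|z_1\|\ge c_1$, for a constant $c_1\le1$.

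For $\lambda\in\{r,2r,\dots,1\}$, define

$$Z_\lambda=\{\lambda/2<\|z_2\|\le\lambda\}\ \text{ if }\lambda>r,\qquad Z_r=\{\|z_2\|\le r\}.$$

Take $r$-nets inside each of the sets $\{|\zeta|\le1\}$, $\{c_1\le\|z_1\|\le1\}$ and $Z_\lambda$. Their product has at most $(3/r)^{2D}(3\lambda/r)^{2D}$ points. For some $\lambda$, one of these points satisfies $\|W\|\le C_2r$.

At a fixed net point, $W$ is Gaussian with covariance

$$K^{-1}\big(\|z_1\|^2B_1B_1^*+\|z_2\|^2B_2B_2^*\big).$$

By (5.3), its top $q$ eigenvalues are at least $c/K$. If $\lambda>r$, its top $2q$ eigenvalues are at least $c\lambda^2/K$. Since $q\ge cK$, (T2) gives in both cases

$$\mathbb P(\|W\|\le C_2r)\le(C_3r)^{2q}(C_3r/\lambda)^{2q},$$

where $C_3\ge1$ does not depend on $r$. Using $r\le\lambda$ and $q=D+k\le K$, the union bound over all net points is at most

$$\log_2(2/r)\,(3C_3)^{4K}r^{2k}.$$

This is at most $e^{-K}$ when $r$ is a sufficiently small constant. ∎

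**Proof of Proposition 3.4.** Write $u_m=\alpha_me_m$, where $\alpha_m=\|u_m\|$ and $e_m$ is a unit vector. Decompose $v_m=\beta_me_m+z_m$ with $z_m\perp e_m$. Put $a_m=\Phi_me_m$, and let $G_m$ be the restriction of $\Phi_m$ to $e_m^\perp$. The $a_m$ and $G_m$ are independent Gaussians, and

$$h_m*g_n-h_n*g_m=(\alpha_m\beta_n-\alpha_n\beta_m)\,a_m*a_n-a_n*G_m(\alpha_nz_m)+a_m*G_n(\alpha_mz_n).$$

Let $P$ project onto the right singular vectors of $X_{mn}$ with singular value at least $\varepsilon/2$. Then $\|X_{mn}f\|\ge\frac\varepsilon2\|Pf\|$ for all $f$. Apply Lemma 5.2, with $\varepsilon/2$ in place of $\varepsilon$, to every pair. With high probability, the sum in the proposition is at least $c$ times

$$\sum_{m<n}\Big(|\alpha_m\beta_n-\alpha_n\beta_m|^2+\alpha_n^2\|z_m\|^2+\alpha_m^2\|z_n\|^2\Big)=\|\beta\|^2-|u^*v|^2+\sum_m(1-\alpha_m^2)\|z_m\|^2.$$

By (A4), this is at least $\varepsilon(1-|u^*v|^2)$. ∎

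### 5.2. Proof of Lemma 3.5

Let $e$ be a standard basis vector in block $m$, and put $g=\Phi e$. Since $Y_sh=0$, identity (3.4) gives

$$e^*Au=\sum_\ell f_\ell^*\tilde w_\ell+\sum_\ell\big(\tilde w_\ell^*B_\ell\tilde w_\ell-\sigma^2\operatorname{tr}B_\ell\big),$$

where

$$\|f_\ell\|\le2|\tilde x_\ell|\,\|h(\ell)\|^2\|g(\ell)\|,\qquad B_\ell=\big(g(\ell)^*h(\ell)\big)I-h(\ell)g(\ell)^*.$$

Let $p\ge2$. The variables $\|h(\ell)\|$ and $\|g(\ell)\|$ have $L^p$ norm at most $C\sqrt p$. Only coordinate $m$ of $g(\ell)$ is nonzero, so $g(\ell)^*h(\ell)$ has $L^p$ norm at most $Cp\|u_m\|$. Thus $\|f_\ell\|$ and $\|B_\ell\|_F$ have $L^p$ norms at most $Cp^{3/2}|\tilde x_\ell|$ and $Cp(1+M\|u_m\|^2)^{1/2}$, respectively.

Apply (T5) conditionally on $\Phi$, and then Minkowski's inequality in $L^{p/2}$. This gives

$$\|e^*Au\|_{L^p}^2\le Cp^4\big(\sigma^2+\sigma^4L(1+M\|u_m\|^2)\big).$$

Summing over the $MD$ coordinates and using (3.2) yields $(\mathbb E\|Au\|^p)^{1/p}\le Cp^2r_*$. Apply Markov's inequality with $p=\max\{2,t\}$. ∎

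### 5.3. Proof of Lemma 3.6

**First alternative: $\eta\ge C$.** With high probability, $\|w_m\|^2\le2L\sigma^2$ for all $m$. Condition on such a $w$, and put $R^2=8/\varepsilon$. Since $\|T_{w_m}\|_F^2=K\|w_m\|^2$, (T1) gives

$$N(T_{w_m},R\sigma\sqrt L)\le\varepsilon K/4.$$

Let $P_{mn}$ project onto the orthogonal complement of the corresponding left singular vectors of $T_{w_m}$ and $T_{w_n}$. Then $P_{mn}T_{w_m}$ and $P_{mn}T_{w_n}$ have norm at most $R\sigma\sqrt L$. By (T1), $X_{mn}=P_{mn}X$ satisfies the hypothesis of Proposition 3.4.

Let $z\perp u$ be a unit vector and $g=\Phi z$. Applying $P_{mn}$ to each block of $Y_yg$, we obtain with high probability

$$\|Y_yg\|^2\ge\tfrac12\sum_{m<n}\|X_{mn}(h_m*g_n-h_n*g_m)\|^2-2R^2\sigma^2L(M-1)\|g\|^2\ge c-\frac C\eta .$$

The noise correction in $A$ subtracts at most $C/\eta$ more. This proves the first case.

**Second alternative.** Put $\Lambda=t+\log(ML)$ and $\mathcal B(p,q)=\Phi^*Y_p^*Y_q\Phi$. Proposition 3.4 with $X_{mn}=X$ gives $z^*\mathcal B(s,s)z\ge c$ for unit vectors $z\perp u$. It therefore suffices to prove

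$$\|A-\mathcal B(s,s)\|\le C\big(r_*\sqrt{\varrho\Lambda^3}+r_*^2\Lambda^2\big). \tag{5.4}$$

We discard events of total probability at most $Ce^{-t}+CM^2e^{-cK}$. Condition on a $\Phi$ satisfying

$$\|\Phi\|\le C,\qquad d:=\max_\ell\|\Phi(\ell)\|^2\le CD\Lambda,\qquad\max_\ell\|h(\ell)\|^2\le C\Lambda.$$

The bound on $d$ holds because the rows of $\Phi(\ell)$ have disjoint supports, each with $D$ standard Gaussian entries.

*A variance bound.* Fix $p$. The map $q\mapsto\mathcal B(p,q)$ is linear. By (3.4), its value at the Fourier basis vector with frequency $\ell$ and channel $k$ is $U_{\ell k}-V_{\ell k}$, where

$$U_{\ell k}=\overline{\tilde p_{\ell k}}\,\Phi(\ell)^*\Phi(\ell),\qquad V_{\ell k}=\Phi(\ell)^*e_k\tilde p_\ell^*\Phi(\ell).$$

The sums over $k$ of $UU^*$, $U^*U$ and $VV^*$ are each at most $d\|\tilde p_\ell\|^2\Phi(\ell)^*\Phi(\ell)$. The sum of $V^*V$ is at most $Md\,\Phi(\ell)^*\tilde p_\ell\tilde p_\ell^*\Phi(\ell)$. So the variance parameter in (T6) satisfies

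$$\nu(p)\le4d\sup_{\|v\|=1}\sum_\ell\Big(\|\tilde p_\ell\|^2\|\Phi(\ell)v\|^2+M|\tilde p_\ell^*\Phi(\ell)v|^2\Big). \tag{5.5}$$

*The cross term.* Take $p=s$. Since $\sum_\ell|\tilde x_\ell|^2\|\Phi(\ell)v\|^2\le\varrho\|\Phi v\|^2$, we get $\nu(s)\le CMD\varrho\Lambda^2$. By (T6),

$$\|\mathcal B(s,w)\|\le Cr_*\sqrt{\varrho\Lambda^3}.$$

*The noise term.* Let $w'$ be an independent copy of $w$. We have $\max_\ell\|\tilde w'_\ell\|^2\le CM\sigma^2\Lambda$. The matrix with columns $\Phi(\ell)^*\tilde w'_\ell$ is linear in $w'$, with variance parameter at most $C(L+Md)$. By (T6), its squared norm is at most $C\sigma^2\Lambda(L+Md)$. Thus (5.5) gives $\nu(w')\le C\sigma^2\Lambda Md(L+Md)$. A further use of (T6), conditionally on $w'$, gives

$$\|\mathcal B(w',w)\|\le C\big(r_*\Lambda^{3/2}+r_*^2\Lambda^2\big).$$

In the time-domain basis, $\mathcal B(w,w)=\sum_{i,j}\bar w_iw_j\mathcal B(e_i,e_j)$. If sample $i$ belongs to channel $m$, then $\mathcal B(e_i,e_i)=\Phi^*(I-E_m)\Phi$, where $E_m$ projects onto channel $m$. Hence the terms with $i=j$ have mean $(M-1)L\sigma^2\Phi^*\Phi$. Their deviation from this mean has norm at most

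$$\|\Phi\|^2\max_m\Big|\sum_{n\ne m}\big(\|w_n\|^2-L\sigma^2\big)\Big|\le C\sigma^2\sqrt{ML}\,\Lambda\le Cr_*\Lambda,$$

by Bernstein's inequality. The same bound holds for the terms with $i=j$ in $\mathcal B(w',w)$. Decoupling (T4) now transfers the bound on $\mathcal B(w',w)$ to the terms with $i\ne j$ in $\mathcal B(w,w)$. This proves (5.4). ∎

### 5.4. Proof of Lemma 3.7

Divide $[0,L)$ into $J=\lceil K/\tau\rceil$ equal intervals. In the Fourier domain, row $\ell$ of $X$ is $\tilde x_\ell f(\ell)$, where $f(\ell)=(e^{-2\pi ik\ell/L})_{k=0}^{2K-2}$. Within one interval, $f$ varies by at most $4\pi\tau\sqrt{2K}$ in norm.

Let $\mathcal I$ be a family of at most $\delta K$ intervals, and let $X_{\mathcal I}$ be this matrix with the rows in $\mathcal I$ set to zero. The removed part is a matrix of rank at most $\delta K$ plus a matrix of squared Frobenius norm at most $32\pi^2\tau^2K$. Fix $\tau$ small in terms of $\varepsilon$, and take $\delta\le\varepsilon/4$. Then (A3) and (T1) give

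$$N(X_{\mathcal I},\varepsilon/2)\ge2D+\varepsilon K/2 .$$

For each $\mathcal I$, Proposition 3.4 with $X_{mn}=X_{\mathcal I}$ fails with probability at most $CM^2e^{-cK}$, where $c$ does not depend on $\delta$. There are at most $(eJ/(\delta K))^{\delta K}$ families, and this is at most $e^{cK/2}$ for small $\delta$. So with high probability the conclusion of the proposition holds for all $\mathcal I$.

Now let $v$ be a unit vector and $g=\Phi v$, and put $\phi(\ell)=\|g(\ell)\|^2$ for real $\ell$. Summing over the $J$ intervals $I$,

$$\sum_I\sup_I\phi\le\frac JL\int_0^L\phi+\int_0^L|\phi'|\le(J+4\pi K)\|g\|^2\le CK.$$

For a large constant $R$, at most $\delta K$ intervals contain a point with $\|g(\ell)\|>R$. Take these intervals as $\mathcal I$. ∎

## 6. Conclusion

For generic subspaces, the minimax error of multichannel blind deconvolution is of order $\min\{1,r_*\}$. SCCC attains it under either condition in (3.1), and may fail otherwise.

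Three questions are not settled here.

1. The estimator of Theorem 3.2(a) takes exponential time. I do not have an optimal polynomial-time estimator when both conditions in (3.1) fail.
2. The constants deteriorate rapidly as $\varepsilon\to0$, and their true dependence on $\varepsilon$ is not determined.
3. If $L<2K$ and more than two channels are active, Proposition 4.1 leaves room for recovery with $D>L/2$. The reduction to pairs does not reach that range.

## Appendix A. Toolbox

**(T1) Counting.** Weyl's inequalities give

$$N(B+B',\tau+\tau')\le N(B,\tau)+N(B',\tau'),\qquad N(B+B',\tau)\le N(B,\tau)+\operatorname{rank}B'.$$

Also $N(B,\tau)\le\|B\|_F^2/\tau^2$, and passing to a submatrix does not increase $N$.

**(T2) Small balls.** Let $Z$ be circular Gaussian with any mean and with covariance eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For every $p$ with $\lambda_p>0$,

$$\mathbb P(\|Z\|\le r)\le\prod_{i\le p}\frac{er^2}{p\lambda_i}.$$

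To see this, project onto the top $p$ eigenvectors and multiply the maximal density by the volume $\pi^pr^{2p}/p!$.

**(T3) Gaussian matrices.** Let $G$ be $K\times D$ with independent $\mathcal{CN}(0,1/K)$ entries and $D\le K$. Then $\|G\|\le C_0$, an absolute constant, with probability at least $1-4e^{-K}$ [15, Theorem 4.4.5].

If $D\le(1-\varepsilon/2)K$, then $s_{\min}(G)\ge c$ with probability at least $1-Ce^{-K}$. Indeed, (T2) and an $r$-net of the sphere bound the probability that $s_{\min}(G)\le r$ and $\|G\|\le C_0$ by $(3/r)^{2D}(Cr)^{2K}$.

**(T4) Decoupling** [16]. Let the $w_i$ be independent, let $w'$ be an independent copy, and let the $f_{ij}$ take values in a normed space. With an absolute constant $C$,

$$\mathbb P\Big(\Big\|\sum_{i\ne j}f_{ij}(w_i,w_j)\Big\|\ge r\Big)\le C\,\mathbb P\Big(C\Big\|\sum_{i\ne j}f_{ij}(w_i',w_j)\Big\|\ge r\Big).$$

**(T5) Hoeffding and Hanson–Wright inequalities** [15, 17]. For $w$ as in (A2) and $q\ge1$, with probability at least $1-Ce^{-q}$,

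$$|f^*w|\le C\sigma\|f\|\sqrt q,\qquad|w^*Bw-\sigma^2\operatorname{tr}B|\le C\sigma^2\big(\|B\|_F\sqrt q+\|B\|q\big).$$

Hence the two left sides have $L^p$ norms at most $C\sigma\sqrt p\,\|f\|$ and $C\sigma^2p\|B\|_F$. The complex case follows from the real one: bound the diagonal by Bernstein's inequality, decouple the rest by (T4), and split into real and imaginary parts.

**(T6) Matrix series** [18]. Let $Z$ be a linear map into $d_1\times d_2$ matrices, and put

$$\nu=\max\Big\{\Big\|\sum_iZ(e_i)Z(e_i)^*\Big\|,\ \Big\|\sum_iZ(e_i)^*Z(e_i)\Big\|\Big\}.$$

This number does not depend on the orthonormal basis $(e_i)$. For $w$ as in (A2),

$$\mathbb P\big(\|Z(w)\|>C\sigma\sqrt{\nu q}\big)\le2(d_1+d_2)e^{-q}.$$

This is the Gaussian series bound, applied separately to the real and imaginary parts of $w$. Its proof uses only the bound on the scalar moment generating function, so it covers subgaussian coefficients.

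**(T7) Spectral statistics.** Let $B(a)$ be linear in $a\sim\mathcal{CN}(0,I/K)$, with at most $2K$ singular values and $\|B(a)\|_F\le\sqrt K\|a\|$. Let $\psi$ vanish on $[0,\tau]$, equal $1$ on $[2\tau,\infty)$, and be linear in between. Then $F_\tau=\sum_i\psi(s_i(B(a)))$ satisfies

$$N(B,2\tau)\le F_\tau\le N(B,\tau),\qquad\mathbb P(|F_\tau-\mathbb EF_\tau|>\delta K)\le2e^{-\delta^2\tau^2K/2}.$$

Indeed, by Mirsky's inequality $F_\tau$ is $\sqrt2K/\tau$-Lipschitz in $a$, and Gaussian concentration applies.

## Appendix B. Proof of Lemma 3.3

**(a)** Let $\|x\|=1$. The $2K-1$ eigenvalues of $X^*X$ have mean $1$ and are at most $\varrho_0$. So at least $(2K-1)/(2\varrho_0)\ge K/(2\varrho_0)$ of them are at least $1/2$.

**(b)** Let $\|x\|=1$, let $f(\ell)$ be the row vectors of Section 5.4, and let $\Omega$ be the exceptional set of indices. Then

$$X^*X=\sum_\ell|\tilde x_\ell|^2f(\ell)^*f(\ell)\succeq\tau^2(H-H_\Omega),$$

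where $H=\frac1L\sum_\ell f(\ell)^*f(\ell)$ and $H_\Omega$ is the same sum restricted to $\Omega$.

The matrix $H$ is the Gram matrix of the first $2K-1$ cyclic shifts of an impulse, so it has $\min\{L,2K-1\}$ eigenvalues that are at least $1$. Since $\operatorname{tr}H_\Omega\le\delta K/3$, at most $\delta K/2$ eigenvalues of $H_\Omega$ exceed $3/4$. Hence

$$N(X,\tau/2)\ge\min\{L,2K\}-1-\delta K/2\ge2D+\delta K/4.$$

**(c)** Let $\sigma_x=1$. By (T5), $L/2\le\|x\|^2\le2L$ and $\max_\ell|\tilde x_\ell|^2\le C(t+\log L)$ with the stated probability. This bounds $\varrho\le L\max_\ell|\tilde x_\ell|^2/\|x\|^2$.

For $\theta>0$ and $L\ge\theta^{-2}$, consider

$$F(x)=\sum_\ell\Big(1-\frac{|\tilde x_\ell|}\theta\Big)_+=L-\sum_\ell\frac{|\tilde x_\ell|}\theta+\sum_\ell\Big(\frac{|\tilde x_\ell|}\theta-1\Big)_+ .$$

The real or the imaginary part of each $\tilde x_\ell$ has variance at least $1/2$. The Berry–Esseen theorem therefore gives $\mathbb EF\le C\theta L$. Both sums on the right are convex and $\sqrt L/\theta$-Lipschitz in $x$.

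Set to zero the entries of $x$ that exceed $L^{1/4}$ in modulus. This changes $x$ with probability at most $2Le^{-c\sqrt L}$, and it changes $\mathbb EF$ by at most a constant. Talagrand's inequality [19, Theorem 2.1.13] says that a convex $1$-Lipschitz function of independent complex variables bounded by $b$ deviates from its mean by $\lambda b$ with probability at most $Ce^{-c\lambda^2}$. Applying it to both sums gives $F\le C\theta L$ with probability at least $1-Ce^{-c\theta^4\sqrt L}$.

On that event, at most $2C\theta L$ coefficients have modulus below $\theta/2$. Choose $\theta$ with $2C\theta\le\delta/6$, and take $\tau=\theta/3$. ∎
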